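# A short proof of the Damanik–Tcheremchantsev transport bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik and Tcheremchantsev showed that power-law bounds on transfer matrices, even at a single energy, force a one-dimensional wave packet to spread. We give a short, self-contained proof with an explicit constant. At each site we take the real-energy solution tangent to the Green function. The triangle inequality shows that its supremum norm changes slowly from site to site, so no transfer matrix at complex energy is needed. We also give a short proof of their Fibonacci theorem, with better exponents and for every coupling.

## 1. The theorem and earlier proofs

Let $\Lambda=\mathbb Z$ or $\Lambda=\mathbb N=\{1,2,\dots\}$, and let $V:\Lambda\to\mathbb R$ be any potential. Let $H$ be the self-adjoint operator
$$
(H\psi)(n)=\psi(n+1)+\psi(n-1)+V(n)\psi(n)
$$
on $\ell^2(\Lambda)$, with $\psi(0)=0$ if $\Lambda=\mathbb N$. Put
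$$
a(n,T)=\frac1T\int_0^\infty e^{-2t/T}\,|(e^{-itH}\delta_1)(n)|^2\,dt,
\qquad
\langle|X|^p\rangle(T)=\sum_n|n|^p\,a(n,T).
$$

An *$E$-solution* is a sequence $u:\Lambda\to\mathbb C$ such that
$$
u(n+1)+u(n-1)+V(n)u(n)=Eu(n)\qquad\text{whenever } n-1\in\Lambda .
$$
Its values at two consecutive sites can be prescribed freely, and they determine it. The transfer matrix $\mathcal T(m,n;E)$ is the matrix that sends $(u(n+1),u(n))$ to $(u(m+1),u(m))$ for every $E$-solution $u$.

**Theorem 1** (Damanik–Tcheremchantsev). *Let $K,C>0$, $\alpha\ge0$ and $N\ge8$ be real numbers. Put $T=N^{1+\alpha}$ and $I=\Lambda\cap[-N,N]$. Let $A\subset[-K,K]$ be a nonempty Borel set such that*
$$
\|\mathcal T(m,n;E)\|\le CN^\alpha\qquad\text{for all }E\in A\text{ and }m,n\in I. \tag{1}
$$
*Let $B=A+[-1/T,1/T]$, and let $|B|$ be its Lebesgue measure. Then*
$$
\sum_{|n|\ge N/2}a(n,T)\ \ge\ \frac cT\,|B|\,N^{1-2\alpha}, \tag{2}
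$$
*where $c=(32\pi C^2D^2e^{4C})^{-1}$ and $D=K+|V(1)|+2$. Consequently, for every $p>0$,*
$$
\langle|X|^p\rangle(T)\ \ge\ \frac{2^{-p}c}{T}\,|B|\,N^{p+1-2\alpha}. \tag{3}
$$

The constant $c$ does not depend on $N$ or $A$. Taking $N=T^{1/(1+\alpha)}$ and $A=A(N)$ for each large $T$ therefore gives the main theorem of [DT1] (Theorem 1 there) in full, on both the line and the half-line.

**Earlier proofs.** The simplest proof I know is the original one. It has four steps.

1. Parseval's identity expresses $a(n,T)$ through the Green function at energy $E+i/T$.
2. A perturbation lemma [DT1, Lemma 2.1], following Simon [Si], extends (1) to complex energies. It is proved by iterating a Duhamel identity for matrix products to all orders, once for each direction of propagation.
3. These complex matrices have determinant one. So the upper bound passes to their inverses and limits the decay of the Green function.
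4. The equation at site $1$ shows that the Green function is not small near the source.

This argument, including the lemma, is reused in [DST] and [Ge]. Analogues of the theorem hold for continuum operators [DLS] and quantum walks [DFO].

Two longer methods give related bounds. One uses spectral measures of truncated operators [GKT] and was recently extended to matrix potentials [OC]. The other uses a Volterra operator and additional lower bounds on solutions [DT2].

**What is new.** Section 2 keeps steps 1 and 4 and replaces steps 2 and 3 by the single scalar inequality (6). That inequality is symmetric in two neighbouring sites, so it covers both directions at once. The proof uses no complex-energy transfer matrices, Duhamel expansion or matrix inversion. It relies only on the Laplace formula for the resolvent and Plancherel's theorem.

The idea has classical sources. Following a perturbed solution through its tangent unperturbed solutions is variation of constants, as in the modified Prüfer variables of [KRS]. Measuring a vector by the supremum of its orbit is the renorming device of semigroup theory [Pa, §3.1]. I have not seen these used to prove Theorem 1.

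Section 3 is not needed for Theorem 1. It shortens the proof of the principal application in [DT1].

## 2. Proof of Theorem 1

**Reduction to the Green function.** For $E\in\mathbb R$ put $z=E+i/T$ and
$$
\phi=\phi_E=(H-z)^{-1}\delta_1=i\int_0^\infty e^{izt}e^{-itH}\delta_1\,dt .
$$
By Plancherel's theorem, $a(n,T)=\frac1{2\pi T}\int_{\mathbb R}|\phi_E(n)|^2\,dE$. So (2) follows once we show, for every $E\in B$, that
$$
\sum_{|n|\ge N/2}|\phi(n)|^2\ \ge\ 2\pi c\,N^{1-2\alpha}. \tag{4}
$$

**Tangent solutions.** Fix $E\in B$ and choose $E'\in A$ with $|z-E'|\le2/T$. For an $E'$-solution $u$ put $\|u\|=\max_{m\in I}|u(m)|$. Hypothesis (1) gives
$$
\|u\|\le CN^\alpha\big(|u(n)|^2+|u(n+1)|^2\big)^{1/2}\qquad(n\in I). \tag{5}
$$

For $n\in I$, let $u_n$ be the $E'$-solution that agrees with $\phi$ at $n$ and $n+1$. On the half-line, also set $u_n=0$ and $\phi(n)=0$ for $n\le0$.

Suppose that $n-1,n\in I$ and $n\ne1$. Both $u_n$ and $u_{n-1}$ take the value $\phi(n)$ at $n$. At the next site,
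$$
\begin{aligned}
u_n(n+1)&=(z-V(n))\,\phi(n)-\phi(n-1),\\
u_{n-1}(n+1)&=(E'-V(n))\,\phi(n)-\phi(n-1).
\end{aligned}
$$
So the $E'$-solution $u_n-u_{n-1}$ vanishes at $n$ and equals $(z-E')\phi(n)$ at $n+1$. Apply (5) to it. Since $CN^\alpha|z-E'|\le 2C/N$, we get
$$
\|u_n-u_{n-1}\|\ \le\ \frac{2C}N\,|\phi(n)|\ \le\ \frac{2C}N\,\min\big(\|u_n\|,\|u_{n-1}\|\big). \tag{6}
$$
By the triangle inequality, each of $\|u_n\|$ and $\|u_{n-1}\|$ is at most $1+2C/N$ times the other. As $(1+2C/N)^N\le e^{2C}$, it follows that
$$
\|u_1\|\le e^{2C}\|u_n\|,\qquad \|u_0\|\le e^{2C}\|u_{-n}\|\qquad(1\le n\le N). \tag{7}
$$

**The source.** We have $|z|\le K+1$. The equation $(H-z)\phi=\delta_1$ at site $1$, together with (7), gives for $1\le n\le N$
$$
1=\big|\phi(0)+(V(1)-z)\phi(1)+\phi(2)\big|
\le D\big(\|u_0\|+\|u_1\|\big)
\le De^{2C}\big(\|u_{-n}\|+\|u_n\|\big).
$$
Square this and use (5):
$$
1\le 2C^2D^2e^{4C}N^{2\alpha}\Big(|\phi(-n)|^2+|\phi(1-n)|^2+|\phi(n)|^2+|\phi(n+1)|^2\Big).
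$$
Sum over the integers $n\in[N/2+1,N]$, of which there are at least $N/2-2\ge N/4$. Only sites $m$ with $|m|\ge N/2$ occur on the right, each at most twice. Hence
$$
\frac N4\ \le\ 4C^2D^2e^{4C}N^{2\alpha}\sum_{|m|\ge N/2}|\phi(m)|^2 .
$$
This is (4), so (2) holds. Since $|n|^p\ge(N/2)^p$ on the range of summation in (2), we also get (3). ∎

**Remark.** In the source step we also have $|\phi(1)|\le\|u_1\|$. So the same proof allows $|B|$ to be replaced by $\int_B\max(1,|\phi_E(1)|^2)\,dE$. Here $\phi_E(1)$ is the Borel transform of the spectral measure of $\delta_1$ at $E+i/T$. This extra factor was first observed in [DST].

## 3. The Fibonacci Hamiltonian

Let $\Lambda=\mathbb Z$, $\omega=(\sqrt5-1)/2$ and $\lambda>0$. Put
$$
V(n)=\lambda\,\chi_{[1-\omega,1)}(n\omega\bmod1),
\qquad
\beta^-(p)=\liminf_{T\to\infty}\frac{\log\langle|X|^p\rangle(T)}{\log T}.
$$

**Theorem 2.** *Let $\alpha_0=\log(\lambda+3)/\log\omega^{-1}$. For all $\lambda>0$, $p>0$ and $\alpha\ge\alpha_0$,*
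$$
\beta^-(p)\ \ge\ \frac{p+1-\alpha_0-3\alpha}{1+\alpha}.
$$

For comparison, put $C_\lambda=2+\sqrt{8+\lambda^2}$ and
$$
\alpha_1=\frac{2\log\big(C_\lambda(2C_\lambda+1)^2\big)}{\log\omega^{-1}},
\qquad
\gamma=\frac{\log(2\lambda+22)}{\log\omega^{-1}}-1 .
$$
Theorem 2 of [DT1] gives the lower bound $(p-1-4\alpha_1)/(1+\alpha_1)$ for all $\lambda>0$, and $(p-\gamma-3\alpha_1)/(1+\alpha_1)$ for $\lambda>4$. Since $\alpha_0<\alpha_1$ and $\alpha_0-1<\gamma$, both bounds follow for every $\lambda>0$ by taking $\alpha=\alpha_1$ above.

The proof in [DT1] uses the Iochum–Testard estimates on matrix products [IT] and Raymond's classification of bands [R, KKL]. Here one bound on the derivative of a trace replaces both. Sharper results for large $p$ are known by more elaborate methods [DT3, DGY]; the aim here is a short proof.

The first lemma rests on a classical identity of Floquet theory. Estimates of this kind have been used for periodic approximants, for example in [BJLP].

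**Lemma 3.** *Consider a real $q$-periodic potential on $\mathbb Z$, with transfer matrices $\mathcal T$ and discriminant $\Delta(E)=\operatorname{tr}\mathcal T(q,0;E)$. Let $A=\{E\in\mathbb R:|\Delta(E)|\le1\}$, and suppose that $|\Delta'|\le L$ on $A$. Then $|A|\ge2q/L$, and*
$$
\|\mathcal T(m,n;E)\|\le3L\qquad\text{for all }E\in A\text{ and }m,n\in\mathbb Z .
$$

*Proof.* The spectrum $\{|\Delta|\le2\}$ consists of $q$ bands, on each of which $\Delta$ runs monotonically between $-2$ and $2$ [Te, Ch. 7]. Hence $2q=\int_A|\Delta'|\le L|A|$.

Fix $E\in A$ and write $\Delta(E)=2\cos\theta$, so that $|\sin\theta|\ge\sqrt3/2$. An eigenvector of $\mathcal T(q,0)$ gives a nonzero $E$-solution $f$ with $f(n+q)=e^{i\theta}f(n)$. The solutions $f$ and $\bar f$ are independent, so the constant $\operatorname{Im}(f(n+1)\overline{f(n)})$ is nonzero. After rescaling $f$, and replacing $(f,\theta)$ by $(\bar f,-\theta)$ if necessary, this constant equals $1$.

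Put $s(m,n)=\operatorname{Im}(f(m)\overline{f(n)})$. This is an $E$-solution in $m$, with $s(n,n)=0$ and $s(n\pm1,n)=\pm1$. Therefore
$$
\mathcal T(m,n)=\begin{pmatrix}s(m+1,n)&-s(m+1,n+1)\\ s(m,n)&-s(m,n+1)\end{pmatrix}. \tag{8}
$$
Each one-step transfer matrix has $E$-derivative $\operatorname{diag}(1,0)$. The product rule, cyclicity of the trace and periodicity give
$$
\Delta'(E)=\sum_{j=1}^q\mathcal T(j+q-1,j)_{11}=\sum_{j=1}^q s(j+q,j)=\sin\theta\,\sum_{j=1}^q|f(j)|^2 .
$$
Since $|f|$ is periodic, $|f(n)|^2\le2L/\sqrt3$ for every $n$. So every entry of (8) has modulus at most $2L/\sqrt3$, and the norm is at most $4L/\sqrt3\le3L$. ∎

Return to the Fibonacci potential. Let $F_0=F_1=1$ and $F_{k+1}=F_k+F_{k-1}$. Put $x_{-1}=2$, $x_0=E$, and $x_k=\operatorname{tr}\mathcal T(F_k,0;E)$ for $k\ge1$. In particular $x_1=E-\lambda$. We use three standard identities from Sütő [Su]:
$$
V(n-F_k)=V(n)\qquad(1\le n\le F_k,\ \ k\ge2\text{ even}), \tag{9}
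$$
$$
x_{j+1}=x_jx_{j-1}-x_{j-2}\qquad(j\ge1), \tag{10}
$$
$$
x_{j+1}^2+x_j^2+x_{j-1}^2-x_{j+1}x_jx_{j-1}=4+\lambda^2\qquad(j\ge0). \tag{11}
$$

**Lemma 4.** *If $E\in\mathbb R$, $k\ge1$ and $|x_k(E)|\le2$, then $|x_k'(E)|\le(\lambda+3)^k$.*

*Proof.* We first repeat Sütő's argument that no two consecutive terms of $x_{-1},\dots,x_k$ both exceed $2$ in modulus. Otherwise the first such pair would satisfy
$$
|x_j|>2,\qquad|x_{j+1}|>2,\qquad|x_{j-1}|\le|x_{j+1}| .
$$
These conditions pass from $j$ to $j+1$, because (10) gives $|x_{j+2}|\ge(|x_j|-1)|x_{j+1}|>|x_j|$. This would force $|x_k|>2$.

So if $j\le k$ and $|x_j|>2$, we can write $x_{j-1}=2\cos\xi$ and $x_{j+1}=2\cos\eta$ with $\xi,\eta$ real. Then (11) reads
$$
(x_j-2\cos\xi\cos\eta)^2=\lambda^2+4\sin^2\xi\,\sin^2\eta .
$$
Since $|\cos\xi\cos\eta|+|\sin\xi\sin\eta|\le1$, we conclude that $|x_j|\le\lambda+2$ for all $j\le k$.

Put $R=\lambda+3$. Differentiating (10) gives
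$$
|x_{j+1}'|\le(R-1)\big(|x_j'|+|x_{j-1}'|\big)+|x_{j-2}'|\qquad(1\le j<k).
$$
We have $x_{-1}'=0$ and $x_0'=x_1'=1$, and also $(R-1)(R^j+R^{j-1})+R^{j-2}\le R^{j+1}$. By induction, $|x_j'|\le R^j$ for all $j\le k$. ∎

*Proof of Theorem 2.* Given $N\ge8$, let $k$ be the least even integer with $F_k\ge N$. Then $\omega^{3-k}\le F_{k-2}<N$, so
$$
(\lambda+3)^k=\omega^{-k\alpha_0}\le(5N)^{\alpha_0}.
$$
Let $W$ be the $F_k$-periodic potential that agrees with $V$ on $[1,F_k]$. Its discriminant is $x_k$. By (9), $W=V$ on $(-F_k,F_k]$, so the two potentials have the same transfer matrices for $|m|,|n|\le N$.

The set $A=\{|x_k|\le1\}$ lies in the spectrum of the periodic operator, hence in $[-\lambda-2,\lambda+2]$. By Lemma 4, we can apply Lemma 3 with $L=(5N)^{\alpha_0}$. Thus (1) holds with $C=3\cdot5^{\alpha_0}$ for every $\alpha\ge\alpha_0$, and
$$
|B|\ge|A|\ge2N(5N)^{-\alpha_0}.
$$
With $T=N^{1+\alpha}$, inequality (3) gives $\langle|X|^p\rangle(T)\ge c'N^{p+1-\alpha_0-3\alpha}$, where $c'>0$ does not depend on $N$. ∎
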